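\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hq}{\widehat{q}}
\newcommand{\hd}{\widehat{d}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}

\title{A short proof of G\"ahrs' formula for the\\
Picard-Fuchs equation of an invertible polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
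\maketitle

\begin{abstract}
Let $g$ be an invertible polynomial satisfying the Calabi-Yau condition.
G\"ahrs showed that the Picard-Fuchs equation of the family
$g+s\,x_1\cdots x_n$ is an explicit hypergeometric equation determined by the
dual weights. We give a short proof in full generality. One integration by
parts formula, used twice, determines the Taylor series of all periods at
$s=0$. The equation and its order then follow from
$\Gamma(z+1)=z\Gamma(z)$.

\medskip\noindent
\textbf{Keywords:} invertible polynomials, periods, Picard-Fuchs equation,
hypergeometric series
\end{abstract}

\section*{Introduction}

This paper concerns the periods of a class of Calabi-Yau hypersurfaces in
weighted projective spaces. The class comes from the mirror construction of
Berglund and H\"ubsch \cite{BH}, which pairs an invertible polynomial $g$ with
its transpose $g^t$. Suppose that the degree of $g$ is the sum of its weights.
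Then $f=g+s\,x_1\cdots x_n$ defines a one-parameter family of such
hypersurfaces. The main theorem of G\"ahrs' thesis \cite[Theorem 3.6]{Ga} says
that the Picard-Fuchs operator of this family is
\begin{equation}\label{L}
L=\prod_{i=1}^n\hq_i^{\,\hq_i}\,s^{\hd}
\prod_{i=1}^n\prod_{j=0}^{\hq_i-1}\Big(\delta+\frac{j\hd}{\hq_i}\Big)
\prod_{\ell\in I}(\delta+\ell)^{-1}
-(-\hd\,)^{\hd}\prod_{j=0}^{\hd-1}(\delta-j)\prod_{\ell\in I}(\delta-\ell)^{-1}.
\end{equation}
Here $\delta=s\frac{\partial}{\partial s}$, the numbers $\hq_1,\dots,\hq_n$ and
$\hd$ are the reduced weights and the degree of $g^t$, and
\[
I=\{0,\dots,\hd-1\}\cap\bigcup_{i=1}^n
\Big\{0,\frac{\hd}{\hq_i},\dots,\frac{(\hq_i-1)\hd}{\hq_i}\Big\}.
\]
The theorem has since been used to find common factors of zeta functions
\cite{DKSSVW}.

An equation of order $\hd$ for the periods is easy to obtain from a GKZ system.
The difficulty is to show that the factors indexed by $I$ can be removed, and
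that the order cannot be lowered further. In \cite{Ga} the order is found by a
long combinatorial analysis of the Griffiths-Dwork reduction, which follows the
chains and loops of $g$ case by case.

Other authors have approached this operator in different ways. Corti and
Golyshev \cite{CG}, and more generally Abdelraouf and Gugiatti \cite{AG}, study
hypergeometric local systems through the Hodge theory of hypersurfaces in tori.
Negishi \cite{Ne} treats deformations of Fermat hypersurfaces with
$\mathcal D$-modules. The work closest to ours is that of Adolphson and Sperber
\cite{AS}, who apply Dwork's method of expanding at $s=0$ to a more general
class of polynomials. They work in a twisted de Rham module attached to the
cone over the exponents of $g$, whose relation to geometry comes from the
comparison theorems of Dwork cohomology. They find a basis at $s=0$ with a
Koszul complex, construct the dual basis, find a basis of the generic fibre,
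and give a cancellation algorithm that leads to the differential equations.

We also expand at $s=0$, and we claim neither this idea nor the resulting
series as new. Such series occur in \cite{BCOFHJQ}, and Aleshkin and Belavin
\cite{AB} state them for invertible polynomials, using monomial bases of the
Milnor rings of chains and loops. Our formula \eqref{parts} is Griffiths'
reduction of the pole order \cite{Gri}, in the coordinates used in
\cite[Lemma 3.3]{AS}. For Fermat polynomials, Lemma \ref{relations} is
essentially \cite[Lemma 5.1]{Kl}.

The proof is shortened by two observations.
\begin{itemize}
\item The Taylor coefficients indexed by $I$ are integrals of forms with an
explicit primitive. This primitive extends over the coordinate hyperplanes
because an invertible matrix has no two proportional columns. We can therefore
work with the actual periods, and need neither Dwork cohomology nor a
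distinction between chains and loops.
\item For the other indices, a product of Gamma values defines a linear
functional on \emph{all} forms with Laurent polynomial numerator, and it
visibly vanishes on exact forms. This supplies the required cycles. It takes
the place of the dual basis of \cite[Proposition 3.15]{AS}, and no basis or
rank of a cohomology group or Milnor ring has to be computed.
\end{itemize}
We use no GKZ theory and no irreducibility criterion. Beyond the standard
topology involved in defining periods, the only input is the algebraic de Rham
theorem.

\subsubsection*{Structure of the paper}
Section \ref{background} fixes the notation and recalls how periods are written
as integrals of a rational form. Section \ref{calculation} contains the two
lemmas that determine the space of periods. In Section \ref{pf} we read off the
Picard-Fuchs equation and its order.

\section{Background on invertible polynomials and their periods}
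\label{background}

Everything in this section is standard. Throughout, $n\geq2$, and homology and
cohomology have complex coefficients.

\subsection{Invertible polynomials and dual weights}

\begin{defi}
Let $E=(E_{ij})$ be an $n\times n$ matrix of non-negative integers with
$\det E\neq0$, and put
\[
y_i=\prod_{j=1}^n x_j^{E_{ij}},\qquad g=y_1+\dots+y_n .
\]
We call $g$ \emph{invertible} if it is quasihomogeneous, of degree $d$ for
positive weights $q_1,\dots,q_n$, and has no critical point in
$\C^n\setminus\{0\}$. The \emph{Calabi-Yau condition} is $\sum q_i=d$. The
\emph{transpose} $g^t$ is built in the same way from $E^t$. Its reduced weights
and its degree are the positive integers with
\[
(\hq_1,\dots,\hq_n)E=(\hd,\dots,\hd\,),\qquad \gcd(\hq_1,\dots,\hq_n)=1 .
\]
\end{defi}

From now on $g$ is invertible and satisfies the Calabi-Yau condition.

\begin{rem}
Positivity of the $\hq_i$ belongs to the conventions of \cite{Ga} and is needed
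to write down \eqref{L}. For $n\geq3$ it is automatic. Indeed, by \cite{KS} the
polynomial $g$ is a sum of chains and loops in separate variables, so the
numbers $w_j=\hq_j/\hd$ satisfy $w_j=(1-w_{j-1})/k_j$, with $w_{j-1}$ read as
$0$ at the start of a chain. The Calabi-Yau condition forces the exponents
$k_j$ to be at least $2$, and then the contraction $t\mapsto(1-t)/k_j$ maps
$[0,\frac12]$ into $(0,\frac12]$.
\end{rem}

\begin{notation}
Let $\Lambda=\{a\in\Q^n\mid aE\in\Z^n\}$, a lattice containing the unit vectors
$\eps_1,\dots,\eps_n$. For $a\in\Lambda$ we write $y^a=x^{aE}$ and
$|a|=\sum a_i$. The $y^a$ run exactly once through the Laurent monomials in
$x_1,\dots,x_n$. Put $w=(\hq_1,\dots,\hq_n)/\hd$. Then
\begin{equation}\label{w}
y^w=x_1\cdots x_n,\qquad |w|=1,\qquad
kw\in\Z^n\iff \hd\mid k\quad(k\in\Z).
\end{equation}
The second statement follows from $d\,|w|=wE(q_1,\dots,q_n)^t=\sum q_i=d$, and
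the third from $\gcd(\hq_1,\dots,\hq_n)=1$. Finally, we put
\[
B=\{0,\dots,\hd-1\}\setminus I
=\{\,b\in\Z\mid 0<b<\hd,\ bw_i\notin\Z\text{ for all }i\,\}.
\]
This set is stable under $b\mapsto\hd-b$.
\end{notation}

\begin{ex}\label{example}
The polynomial $g=x_1^5x_2+x_2^4x_3+x_3^8+x_4^2$ is treated in
\cite[Section 2.3]{Ga}. It has dual weights $(2,2,1,5)$ and $\hd=10$, so
$w=(\frac15,\frac15,\frac1{10},\frac12)$ and $B=\{1,3,7,9\}$.
\end{ex}

\subsection{Periods near $s=0$}

Let $V(f)\subset\PP=\PP(q_1,\dots,q_n)$ be the hypersurface defined by
$f=g+s\,x_1\cdots x_n$. Write $\dd x=\dd x_1\wedge\dots\wedge\dd x_n$, and let
$\Omega_0$ be the contraction of $\dd x$ with
$\sum q_jx_j\frac{\partial}{\partial x_j}$. When $V(f)$ is quasismooth, the
residue map $\Res\colon H^{n-1}(\PP\setminus V(f))\to H^{n-2}(V(f))$ is
injective, with image the primitive cohomology \cite{Gri,Do}.

\begin{defi}
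Let $\omega=\Res(s\Omega_0/f)$, normalised as in \cite{Ga}. A \emph{period} is
the integral of $\omega$ over a locally constant family of classes in
$H_{n-2}(V(f))$. The \emph{Picard-Fuchs equation} is the linear differential
equation in $s$ whose solution space is the space of periods.
\end{defi}

It is convenient to integrate in the manifold $U=\C^n\setminus\{g=0\}$.

\begin{lemma}\label{cone}
Near $s=0$ the periods are exactly the functions
\[
\Pi_\gamma(s)=\int_\gamma\frac{s\,\dd x}{f},\qquad \gamma\in H_n(U).
\]
\end{lemma}

\begin{proof}
For small $|s|$ the polynomial $f$, like $g$, has no critical point on the unit
sphere. So $V(f)$ is quasismooth, and the weighted cone $\{f=0\}$ meets the
sphere transversally. By Ehresmann's theorem, extended along the orbits of
$\R_{>0}$, the spaces $U_s=\C^n\setminus\{f=0\}$ form a trivial family over a
disc around $0$. A cycle in $U=U_0$ is compact and so lies in $U_s$ for small
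$|s|$. Hence the fixed cycles in $U$ represent all locally constant families in
$H_n(U_s)$.

Let $M=\{f=1\}$. The map $(t,x)\mapsto(t^{q_1}x_1,\dots,t^{q_n}x_n)$ identifies
$(\C^*\times M)/\mu_d$ with $U_s$. Since $\sum q_i=d$, it pulls $\dd x/f$ back
to $\frac{\dd t}{t}\wedge\Omega_0/f$. As $M$ is smooth and affine of dimension
$n-1$, we have $H^n(M)=0$, and the K\"unneth formula gives
$H^n(U_s)\cong H^{n-1}(M)^{\mu_d}=H^{n-1}(\PP\setminus V(f))$. Composing with
$\Res$, we get an injection of local systems that sends $[s\,\dd x/f]$ to
$\omega$. Its dual is surjective, so the two classes have the same periods.
\end{proof}

We will construct cycles with the algebraic de Rham theorem, in the following
form.

\begin{thm}[Grothendieck \cite{Gro}]\label{deRham}
Let $Y$ be a smooth complex affine variety of dimension $n$. Every linear
functional on the regular algebraic $n$-forms on $Y$ that vanishes on the
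differentials of regular algebraic $(n-1)$-forms is given by integration over a
class in $H_n(Y)$.
\end{thm}

\section{Calculation of the periods}\label{calculation}

In this section we determine all the functions $\Pi_\gamma$. We first find
relations between their Taylor coefficients and then show that there are no
others.

\subsection{Relations between the Taylor coefficients}

Let $U^*=U\cap(\C^*)^n$. For $a\in\Lambda$ and an integer $m\geq1$ we consider
the following forms on $U^*$:
\[
\eta(a,m)=(m-1)!\,\frac{y^a}{g^m}\,\frac{\dd x}{x_1\cdots x_n},\qquad
\xi_j(a,m)=(-1)^{j-1}(m-1)!\,\frac{y^a}{g^m}
\bigwedge_{h\neq j}\frac{\dd x_h}{x_h}.
\]
Since $x_j\frac{\partial}{\partial x_j}y^a=\sum_iE_{ij}a_i\,y^a$ and
$x_j\frac{\partial}{\partial x_j}g=\sum_iE_{ij}\,y_i$, we have
\begin{equation}\label{parts}
\dd\xi_j(a,m)=\sum_{i=1}^nE_{ij}\,\rho_i(a,m),\quad\text{where}\quad
\rho_i(a,m)=a_i\,\eta(a,m)-\eta(a+\eps_i,m+1).
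\end{equation}
As $E$ is invertible, each $\rho_i(a,m)$ is a linear combination of
$\dd\xi_1(a,m),\dots,\dd\xi_n(a,m)$.

Let $\Lambda_+$ be the set of $a\in\Lambda$ with $|a|\in\Z$ and $a_i>0$ for all
$i$. For such $a$ the monomial $y^a$ is divisible by $x_1\cdots x_n$, because
$E$ has no zero column. Hence $\eta(a,m)$ and all $\xi_j(a,m)$ are regular on
$U$, and for $\gamma\in H_n(U)$ we can put
\[
J_\gamma(a)=\int_\gamma\eta(a,|a|).
\]
For small $|s|$ the geometric series for $1/f=1/(g+sy^w)$ converges uniformly
on $\gamma$ and gives
\begin{equation}\label{taylor}
\Pi_\gamma(s)=-\sum_{k\geq1}\frac{J_\gamma(kw)}{(k-1)!}\,(-s)^k .
\end{equation}

\begin{lemma}\label{relations}
Let $\gamma\in H_n(U)$, $a\in\Lambda_+$ and $1\leq i\leq n$. Then
\begin{enumerate}[label=\upshape(\roman*)]
\item $J_\gamma(a+\eps_i)=a_i\,J_\gamma(a)$,
\item $J_\gamma(a)=0$ if $a_i\in\Z$.
\end{enumerate}
\end{lemma}

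\begin{proof}
(i) All $\xi_j(a,|a|)$ are regular on $U$, so $\rho_i(a,|a|)$ is exact on $U$.

(ii) By (i) we may assume $a_i=1$. Put $a'=a-\eps_i$ and $m=|a'|$, which is a
positive integer because $n\geq2$. As $a'_i=0$, we have
$\eta(a,|a|)=-\rho_i(a',m)$, and we show that this form is exact on $U$. The
exponent of $x_j$ in $y^{a'}$ is $\sum_{h\neq i}a_hE_{hj}\geq0$. If all these
exponents are positive, then all $\xi_j(a',m)$ are regular on $U$ and we are
done.

Otherwise the exponent of some $x_j$ is zero, which means that the $j$th column
of $E$ vanishes outside row $i$. Since $E$ is invertible, $E_{ij}\neq0$ and no
other column has this property. So every $x_h$ with $h\neq j$ divides $y^{a'}$.
Therefore $\xi_j(a',m)$ is regular on $U$, and \eqref{parts} reads
$\dd\xi_j(a',m)=E_{ij}\,\rho_i(a',m)$.
\end{proof}

\begin{ex}
In Example \ref{example} the last entry of $2w$ is $1$. Here the proof of (ii)
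amounts to
\[
\eta(2w,2)=\frac{x_1x_2x_3x_4}{g^2}\,\dd x
=-\frac12\,\frac{\partial}{\partial x_4}\Big(\frac{x_1x_2x_3}{g}\Big)\dd x,
\]
so no period contains the term $s^2$.
\end{ex}

\subsection{A basis for the space of periods}

We abbreviate $\Gamma(a)=\Gamma(a_1)\cdots\Gamma(a_n)$. This function obeys the
rule of Lemma \ref{relations}(i), namely $\Gamma(a+\eps_i)=a_i\Gamma(a)$.

\begin{lemma}\label{cycles}
For every $b\in B$ there is a class $\gamma_b\in H_n(U)$ such that, for all
$k\geq1$,
\[
J_{\gamma_b}(kw)=
\begin{cases}\Gamma(kw)&\text{if }k\equiv b\pmod{\hd},\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
No entry of a vector in $bw+\Z^n$ is an integer, so we can set
\[
\lambda\big(\eta(a,m)\big)=
\begin{cases}\Gamma(a)&\text{if }a\in bw+\Z^n\text{ and }|a|=m,\\
0&\text{otherwise.}\end{cases}
\]
In both cases
\begin{equation}\label{lambda}
\lambda\big(\eta(a+\eps_i,m+1)\big)=a_i\,\lambda\big(\eta(a,m)\big).
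\end{equation}
The space of regular $n$-forms on $U^*$ is the increasing union of the spaces
$g^{-m}\C[x_1^{\pm1},\dots,x_n^{\pm1}]\,\dd x$. The $m$th space has the basis
$\{\eta(a,m)\}_{a\in\Lambda}$, and its inclusion in the next one is given by
$m\,\eta(a,m)=\sum_i\eta(a+\eps_i,m+1)$. Summing \eqref{lambda} over $i$ shows
that $\lambda$ respects this identity, because $|a|=m$ whenever
$\lambda(\eta(a,m))\neq0$. So $\lambda$ is a well-defined linear functional.

The $\xi_j(a,m)$ span the regular $(n-1)$-forms on $U^*$, and $\lambda$
vanishes on their differentials by \eqref{parts} and \eqref{lambda}. By Theorem
\ref{deRham}, $\lambda$ is integration over a cycle $\gamma_b$ in
$U^*\subset U$. Finally, \eqref{w} shows that $|kw|=k$, and that
$kw\in bw+\Z^n$ if and only if $k\equiv b\pmod{\hd}$.
\end{proof}

\begin{prop}\label{basis}
The series
\[
F_b(s)=\sum_{\substack{k\geq1\\k\equiv b\ (\mathrm{mod}\ \hd)}}c_ks^k
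\quad(b\in B),\qquad\text{where}\quad
c_k=(-1)^k\,\frac{\Gamma(kw_1)\cdots\Gamma(kw_n)}{(k-1)!},
\]
converge near $s=0$ and form a basis for the space of periods.
\end{prop}

\begin{proof}
By \eqref{taylor} and Lemma \ref{cycles}, $F_b=-\Pi_{\gamma_b}$ is a period,
and in particular it converges. The $F_b$ are nonzero and have no power of $s$
in common, so they are linearly independent.

Now let $\gamma\in H_n(U)$ be arbitrary. Since $\hd w=\sum_i\hq_i\eps_i$, Lemma
\ref{relations}(i) shows that $J_\gamma(kw)/\Gamma(kw)$ depends only on the
residue of $k$ modulo $\hd$. By Lemma \ref{relations}(ii) it is zero unless
this residue lies in $B$. So \eqref{taylor} expresses $\Pi_\gamma$ as a linear
combination of the $F_b$.
\end{proof}

\section{The Picard-Fuchs equation and its order}\label{pf}

It remains to check that the $F_b$ solve \eqref{L}. This gives Theorem 3.6 of
\cite{Ga}, and with it the formula for the order, which is Theorem 2.8 there.

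\begin{thm}[G\"ahrs]\label{main}
Let $g$ be an invertible polynomial satisfying the Calabi-Yau condition, and
let $L$ be the operator \eqref{L}. The solutions of $L\Pi=0$ are exactly the
periods of the family $f=g+s\,x_1\cdots x_n$. Thus $L\Pi=0$ is the Picard-Fuchs
equation, and its order is $\hd-|I|$.
\end{thm}

\begin{proof}
We have $L=Cs^{\hd}P(\delta)-(-\hd\,)^{\hd}Q(\delta)$, where
\[
C=\prod_{i=1}^n\hq_i^{\,\hq_i},\qquad
P(t)=\frac{\prod_{i=1}^n\prod_{j=0}^{\hq_i-1}(t+j/w_i)}{\prod_{\ell\in I}(t+\ell)},
\qquad Q(t)=\prod_{b\in B}(t-b).
\]
By the definition of $I$ and because $\sum\hq_i=\hd$, both $P$ and $Q$ are
polynomials of degree $\hd-|I|=|B|$. So $L$ has order $|B|$. For $k\geq1$ the
functional equation of the Gamma function gives
\[
\frac{c_{k+\hd}}{c_k}
=(-1)^{\hd}\,\frac{\prod_{i=1}^n\prod_{j=0}^{\hq_i-1}(kw_i+j)}{\prod_{j=0}^{\hd-1}(k+j)}
=\frac{C\,P(k)}{(-\hd\,)^{\hd}\prod_{b\in B}(k+b)}
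=\frac{C\,P(k)}{(-\hd\,)^{\hd}\,Q(k+\hd\,)},
\]
where the last step uses the symmetry $b\mapsto\hd-b$ of $B$. This says that
the coefficient of $s^{k+\hd}$ in $LF_b$ vanishes for $k=b,b+\hd,\dots$. The
only other term of $LF_b$ is $-(-\hd\,)^{\hd}Q(b)c_bs^b$, and $Q(b)=0$.

Hence the $F_b$ are $|B|$ linearly independent solutions of an equation of
order $|B|$, and they span its solution space near any small $s\neq0$. By
Proposition \ref{basis} this is the space of periods. The equality extends to
the other parameter values by analytic continuation, since $V(f)$ is
quasismooth for all but finitely many $s$.
\end{proof}

\begin{ex}
In Example \ref{example} we have $C=2^45^5$ and $P(t)=t^3(t+5)$. The periods
are spanned by $F_1,F_3,F_7,F_9$, and
\[
L=2^45^5s^{10}\delta^3(\delta+5)-10^{10}(\delta-1)(\delta-3)(\delta-7)(\delta-9).
\]
This agrees with the Griffiths-Dwork calculation in \cite[Section 2.3]{Ga}.
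\end{ex}

\begin{rem}
The operator of order $\hd$ that comes from the GKZ system is
$\prod_{\ell\in I}(\delta+\ell-\hd\,)\cdot L$. A left factor cannot in general
be dropped from a differential equation. Lemma \ref{relations}(ii) is the
reason why it can be dropped here, and Lemma \ref{cycles} is the reason why no
equation of smaller order exists.
\end{rem}

\end{document}
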